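\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Pal}{\operatorname{Pal}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Characteristic numbers in a birational class}
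\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Hirzebruch's problem on the topological invariance of Chern numbers inside every birational class, in every dimension. Among the smooth complex projective varieties birational to any given one, the linear combinations of Chern numbers preserved by orientation-preserving diffeomorphisms are spanned by the Todd genus, the Euler number and the Pontryagin numbers. The corresponding statement holds for polynomials in the Chern numbers.

A birational class contains varieties with the same oriented diffeomorphism type and different Hodge numbers exactly when its dimension is at least five.
\end{abstract}

\maketitle

\section{Introduction}

Problem~31 on Hirzebruch's list of 1954~\cite{Hir1} asks for the linear combinations of Chern numbers that depend only on the topology of a smooth complex projective variety. Kotschick~\cite{PNAS,Adv} found the answer: for orientation-preserving diffeomorphisms, they are the combinations of the Euler and Pontryagin numbers. The birationally invariant combinations are also known. They are the multiples of the Todd genus~\cite{R,KS}.

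Here we fix an arbitrary birational class, and show that even inside it the diffeomorphism type determines no further combination of Chern numbers. The results are stated in Section~\ref{s:results} and proved in the remaining sections.

\section{Solution of Hirzebruch's problem in a birational class}\label{s:results}

All diffeomorphisms between oriented manifolds are understood to preserve the orientations. Let $Y$ be a smooth complex projective variety of dimension $n$. A \emph{model} of $Y$ is a smooth projective variety birational to $Y$.

\begin{thm}\label{t:main}
A rational linear combination of Chern numbers takes the same value on any two diffeomorphic models of $Y$ if and only if it is a linear combination of the Todd genus, the Euler number and the Pontryagin numbers.
\end{thm}

There is no assumption on $Y$ or on $n$. The theorem applies to rational varieties, and equally to the blow-ups of an Abelian variety or of a ball quotient. Kotschick's theorem follows from it, for any single $Y$, together with the fact that the Todd genus is not a diffeomorphism invariant for $n\geq 3$~\cite{JTop}. By Novikov's theorem on rational Pontryagin classes, the answer for orientation-preserving homeomorphisms is the same.

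Linearity is not essential:

\begin{thm}\label{t:poly}
A polynomial in the Chern numbers takes the same value on any two diffeomorphic models of $Y$ if and only if it agrees, on the models of $Y$, with a polynomial in the Euler and Pontryagin numbers.
\end{thm}

The numbers $\chi_p=\sum_q(-1)^qh^{p,q}$ are combinations of Chern numbers~\cite{TMAG}, so there is a consequence for Hodge numbers:

\begin{thm}\label{t:Hodge}
The variety $Y$ has two diffeomorphic models with different Hodge numbers if and only if $n\geq 5$.
\end{thm}

Some diffeomorphic rational varieties with different Chern numbers have long been known, namely the flag manifolds of Borel and Hirzebruch~\cite{BH} and of Kotschick and Terzi\'c~\cite{KT}. These have equal Hodge numbers. The pairs that solve Hirzebruch's problem in~\cite{Adv} are projective bundles over two surfaces of different geometric genus, and so are not birational.

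As in~\cite{Adv}, we translate the problem into bordism. Let $\Omega_n=\Omega^U_{2n}\otimes\Q$, the dual of the space of Chern numbers. Let $\cD(Y)\subset\Omega_n$ be the span of the differences of diffeomorphic models of $Y$, and let $\cK_n\subset\Omega_n$ be the common kernel of the Todd genus $\Td$, the Euler number and the Pontryagin numbers. Clearly $\cD(Y)\subset\cK_n$, and Theorem~\ref{t:main} says that equality holds.

In Section~\ref{s:local} we obtain the part of $\cK_n$ on which all $\chi_p$ vanish, using blow-ups over a point. Such blow-ups have been used to construct generators of the bordism ring; see~\cite{SU}. The remaining part is treated in Sections~\ref{s:surface} and~\ref{s:global}. There we use $h$-cobordisms of surfaces that do not preserve the canonical class, an idea taken from~\cite{JTop,Adv} and from the work of Schreieder and Tasin~\cite{ST}. The main task is to realize such an $h$-cobordism inside a model of $Y$, compatibly with the complex structure of the normal bundle. The diffeomorphisms then come from Kreck's modified surgery~\cite{Kr}.

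\section{Models with the same $\chi_y$-genus}\label{s:local}

A \emph{local modification} is a smooth variety $T$ obtained by blowing up $\C^n$ in an ideal cosupported at the origin. Using local coordinates at a point, we can perform the same blow-up on any smooth projective $n$-fold $X$. The result $X_T$ is a model of $X$, diffeomorphic to $X\#\widehat T$, where $\widehat T=T\cup\{\infty\}$. The class $[T]=[X_T]-[X]\in\Omega_n$ does not depend on $X$.

\begin{lem}\label{l:embed}
Let $\Sigma$ be a smooth projective toric variety, and $N$ a sum of line bundles on $\Sigma$, one of which has ample dual. Then the total space $U$ of $N$ is an open subset of a local modification.
\end{lem}

\begin{proof}
The toric variety $U$ is covered by invariant charts $U_v\cong\C^n$. The characters vanishing on all its invariant divisors are the lattice points of an open cone, which is non-empty by the assumption on $N$. This cone contains a basis $x_1,\dots,x_n$ of the character lattice.

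Let $A$ be the pullback to $U$ of a large multiple of an invariant ample divisor. For each $v$ there is a character $s_v\in H^0(U,\OO(A))$ which generates $\OO(A)$ on $U_v$, and whose products with the coordinates of $U_v$ also lie in $H^0(U,\OO(A))$. Multiplying these finitely many characters by a power of $x_1\cdots x_n$, and changing $A$ accordingly, we make them monomials in the $x_i$. For large $k$ the $x_i^k$ lie in $H^0(U,\OO(A))$ too.

Blow up the ideal of $\C[x_1,\dots,x_n]$ generated by all these monomials. The chart belonging to $s_v$ is $U_v$, so $U$ is open in the blow-up. A resolution of its singularities is the required local modification.
\end{proof}

Let $G$ be obtained from $\C^c$ by toric blow-ups with smooth centers over the origin, and let $\overline G$ be the corresponding blow-up of $\PP^c$. For a sum $N$ of $c$ line bundles on $\Sigma$, denote the associated bundles with these fibers by $G(N)$ and $\overline G(N)$. Replacing an open subset $U$ as above by $G(N)$ changes the bordism class by $[\overline G(N)]-[\PP(N\oplus\OO)]$. For fixed $\Sigma$ and $G$, this class depends polynomially on the first Chern classes of the summands of $N$.

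\begin{lem}\label{l:span}
The classes $[T]$ span the kernel of $\Td\colon\Omega_n\to\Q$.
\end{lem}

\begin{proof}
Suppose a linear form on $\Omega_n$ vanishes on all $[T]$. By Lemma~\ref{l:embed} and polynomiality, it is unchanged by every toric blow-up of a smooth projective toric variety. The blow-up of $\PP^a\times\PP^b$ in $\PP^{a-1}\times\PP^{b-1}$ is also the blow-up of $\PP^{a+b}$ in two disjoint coordinate subspaces. Hence the form has the same value on all products of projective spaces. These span $\Omega_n$, so the form is a multiple of $\Td$.
\end{proof}

\begin{lem}\label{l:conj}
Let $N=\bigoplus_i(L_i\oplus L_i^{-1})$, with $L_1$ ample and $\dim\Sigma+\operatorname{rank}N=n$. Then $[\overline G(N)]-[\overline G(N^*)]\in\cD(Y)$.
\end{lem}

\begin{proof}
Identify $N^*$ with $N$ by the standard symplectic form. By Lemma~\ref{l:embed}, we obtain two models of $Y$ by replacing a neighborhood of the zero section of $N$ by its preimages in $G(N)$ and in $G(N^*)$.

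Hermitian metrics on the $L_i$ give a conjugate-linear map $J\colon N\to N^*=N$. It lifts to a diffeomorphism $G(N)\to G(N^*)$, because $G$ is defined over $\R$. On each pair of summands it is $(z,w)\mapsto(-\bar w,\bar z)$, so $J$ is orthogonal and $J^2=-1$. Let $\theta$ be a function of the norm which equals $\pi/2$ near the zero section and vanishes outside a small neighborhood of it. Then $\cos\theta+J\sin\theta$ induces a diffeomorphism between the two models.
\end{proof}

Let $\cJ_*\subset\Omega_*$ be the ideal on which all $\chi_p$ and all Pontryagin numbers vanish.

\begin{prop}\label{p:local}
We have $\cJ_n\subset\cD(Y)$.
\end{prop}

\begin{proof}
For odd $k=m+1\geq 3$, consider $N=\OO(1)\oplus\OO(-1)\oplus\OO^{m-2}$ on $\PP^1$, and put
$$
d(G)=[\overline G(N)]-[\overline G(N^*)]\in\Omega_k \ .
$$
This lies in $\cJ_k$, since both terms are $\overline G$-bundles over $\PP^1$ and $k$ is odd. Let $\Phi$ be a product of projective spaces of dimension $n-k$, with an ample line bundle $A$. Apply Lemma~\ref{l:conj} to $\PP^1\times\Phi$, with $L_1=\OO(1)\boxtimes A^j$ for $j\geq1$ and the other $L_i$ trivial. The resulting class is a polynomial in $j$, so its value $d(G)\cdot[\Phi]$ at $j=0$ lies in $\cD(Y)$. It thus suffices to show that the $d(G)$ generate the ideal $\cJ_*$.

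Write $s_k$ for the $k$-th power sum of the Chern roots. The ring $\Omega_*$ is a polynomial ring on any classes $\gamma_k$ with $s_k(\gamma_k)\neq0$; see~\cite{St}. As in~\cite{PNAS}, choose $\gamma_1=\PP^1$, $\gamma_2=\PP^2$, and the others in the kernel of the $\chi_y$-genus. This kernel is then generated by the $\gamma_k$ with $k\geq3$, and the kernel of the Pontryagin numbers by those with $k$ odd. So $\cJ_*$ is generated by the $\gamma_k$ for odd $k\geq3$ and the $\gamma_1\gamma_{k-1}$ for odd $k\geq5$. In odd degree $k\geq 5$, the numbers $s_k$ and $f=c_1s_m-s_k$ vanish on all other monomials. By induction on the degree, it is enough to find $G_1$ and $G_2$ with
$$
s_k(d(G_1))\neq0 \ ,\qquad f(d(G_1))=0 \ ,\qquad f(d(G_2))\neq0 \ \text{ if } k\geq5 \ .
$$
In both cases we first blow up the zero section, and then a subbundle $W$ of the exceptional divisor. Below, $\varepsilon=1$ for $N$ and $\varepsilon=-1$ for $N^*$. Only the second blow-up depends on $\varepsilon$.

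For $G_1$ take the curve $W=\PP(\OO(\varepsilon))$, whose normal bundle has degree $\delta=-(m-1)\varepsilon$. It is an intersection of toric divisors $a_1,\dots,a_m$. If $E$ is its exceptional divisor, the class $s_j$ changes by $E^j+\sum_i((a_i-E)^j-a_i^j)$. From $E^k=-\delta$, $E^ma=-a\cdot W$ and $c_1\cdot W=\delta+2$ we find that $s_k$ changes by $-2\delta$ and $c_1s_m$ by $-2\delta-2k$. Thus $s_k(d(G_1))=4(m-1)$ and $f(d(G_1))=0$.

For $G_2$ take $W=\PP(\OO(\varepsilon)\oplus\OO^{m-2})$. If $u$ is the fiber class and $x$ the hyperplane class of $W$, then $x^{m-1}=-\varepsilon$, $x^{m-2}u=1$ and $c_1(W)=(m-1)x+(\varepsilon+2)u$. The normal bundle is a sum of line bundles with classes $a=x-\varepsilon u$ and $b=-x$. Regard $f$ as the symmetric polynomial $\sum_{i\neq j}x_i^mx_j$, and let $w$ stand for the Chern roots of $W$. By the fixed point formula for the torus acting on the normal bundle, $f$ changes by
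$$
\int_W\left(\frac{f(w,a,b-a)}{a(b-a)}+\frac{f(w,b,a-b)}{b(a-b)}-\frac{f(w,a,b)}{ab}\right) \ ,
$$
the integrand being a polynomial. On $W$ we have $f(w,a,b)=c_1(W)(a^m+b^m)+ab(a^{m-1}+b^{m-1})$. The second summand contributes nothing, as $m$ is even. The first contributes $c_1(W)\Psi(a,b)$, where $\Psi$ is symmetric of degree $m-2$ and $\Psi(1,-1)=1-2^m$. Since $(a+b)^2=0$, the integral is
$$
(1-2^m)\int_Wc_1(W)\Big(x-\frac{\varepsilon u}{2}\Big)^{m-2}=(1-2^m)\Big(2-\varepsilon\,\frac{(m+1)(m-2)}{2}\Big) \ .
$$
Hence $f(d(G_2))=(2^m-1)(m+1)(m-2)$, which is non-zero for $m\geq4$.
\end{proof}

Local modifications will also serve to turn stable diffeomorphisms into diffeomorphisms.

\begin{lem}\label{l:summand}
For $n\geq5$ there is a local modification $T$ such that $\widehat T$ has $S^n\times S^n$ as a connected summand.
\end{lem}

\begin{proof}
Let $g_0(z_1,\dots,z_{n-1})$ be $z_1^3+z_2^7$ for $n$ even and $z_1^5$ for $n$ odd, plus the squares of the remaining variables. A general small perturbation $g$ of $g_0$ defines a smooth hypersurface in $\PP^{n-1}$. Blow up the origin of $\C^n$, and then this hypersurface in the exceptional divisor. The result contains the affine variety $\{ab=g(z)\}$, and hence the Milnor fiber of $ab-g_0(z)$, which is parallelizable and $(n-1)$-connected~\cite{Mi}.

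Its intersection form is $\pm E_8$ plus two hyperbolic planes for $n$ even, and is unimodular of rank four for $n$ odd. In both cases it has a hyperbolic summand, which for odd $n$ can be chosen so that the quadratic refinement vanishes on its basis. This basis is represented by two spheres with trivial normal bundles meeting transversely in one point~\cite{W62}.
\end{proof}

\section{A surface in a rational fourfold}\label{s:surface}

Put $\Pi=\PP^3\times\PP^1$ and $I=[0,1]$. We construct a surface in a blow-up of $\Pi$, and an embedded $h$-cobordism from this surface to itself which conjugates its normal bundle.

Let $F_0$ be the blow-up of $\PP^3$ in the four coordinate points $p_i$, with exceptional planes $P_i$ and hyperplane class $h$. Let $P=\sum P_i$, and let $\sigma$ be the cyclic permutation of the coordinates. The divisors $6h-P_1-P_2-P_3-3P_4$ and $6h-2P$ on the toric variety $F_0$ are very ample. Let $Z_0$ be a general member of the first system, and $\Gamma\subset Z_0$ its intersection with a general member of the second. The non-trivial powers of $\sigma$ have fixed sets of dimension at most one, and both systems separate points. So by Bertini's argument the four curves $\sigma^j\Gamma$ are disjoint, and those different from $\Gamma$ are transverse to $Z_0$.

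The surface $Z_0$ is simply connected. It meets $P_1+P_2+P_3$ in a union $C$ of three lines, and $P_4$ in a cubic $C'$, with $C^2=C'^2=-3$. Put $\ell=C-C'$. Then
\begin{equation}\label{eq:ell}
Z_0|_{Z_0}=\Gamma+\ell \ ,\qquad K_{Z_0}=2h+\ell \ ,\qquad \ell\cdot h=\ell\cdot P=0 \ ,\qquad c_1(Z_0)\cdot\ell=6 \ .
\end{equation}

Diagonalizing $\sigma$, we find a homomorphism $\gamma\colon\C^*\to PGL_4(\C)$ with $\gamma(\sqrt{-1})=\sigma$. Let $u\in\C^*$ act on $\Pi$ by $\gamma(u)$ on the first factor and by $u^4$ on the second. Blow up the orbit closure of $(p_1,1)$. The fiber over $1\in\PP^1$ becomes $F_0$. Then blow up the closure of the surface swept out by $\Gamma\subset F_0$. Both centers are irreducible, and smooth over $\C^*$. Before blowing them up we resolve their singularities, by blow-ups with smooth centers over $0$ and $\infty$. Call the resulting fourfold $V$.

The fiber of $V$ over $1$ is the blow-up of $F_0$ in the four curves $\sigma^j\Gamma$. The strict transform $Z$ of $Z_0$ in this fiber is the blow-up of $Z_0$ in a non-empty finite set. We keep the notation $\ell$ for the pullback to $Z$. By~\eqref{eq:ell}, the normal bundle $N$ of $Z$ in $V$ is an extension
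\begin{equation}\label{eq:N}
0\longrightarrow\OO(\ell)\longrightarrow N\longrightarrow\OO\longrightarrow0 \ .
\end{equation}

Remove a general plane from $\PP^3$ and the point $\infty$ from $\PP^1$, to obtain $\C^4\subset\Pi$. Let $V^\circ$ and $Z^\circ$ be the parts of $V$ and $Z$ over $\C^4$. Both are simply connected, the second by the Lefschetz theorem for quasi-projective varieties~\cite{GM}.

\begin{lem}\label{l:roots}
The class $\ell$ is the sum of three pairwise orthogonal classes of square $-2$, each represented by a map $S^2\to Z^\circ$ that is null-homotopic in $V^\circ$.
\end{lem}

\begin{proof}
Since $H_2(Z_0)\to H_2(F_0)$ is onto, there is a class $\alpha_0$ with $\alpha_0\cdot h=0$, $\alpha_0\cdot C=-1$ and $\alpha_0\cdot C'=1$. Its square is even, because $K_{Z_0}\cdot\alpha_0=-2$.

The intersection form of $Z_0$ is odd of type $(19,81)$, so it contains a sum of six hyperbolic planes. Any vector in a sum of hyperbolic planes can be moved into one of them by an isometry. For two planes this is the Smith normal form of $2\times2$ matrices, and the general case follows by induction. Hence the orthogonal complement of $h$, $C$, $C'$ and $\alpha_0$ contains a sum of two hyperbolic planes. In it choose $u_1$ and $u_2$ with $u_i^2=-2-\alpha_0^2$ and $u_1\cdot u_2=-\alpha_0^2$. Then
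$$
\alpha_1=\alpha_0+u_1 \ ,\qquad \alpha_2=\alpha_0+u_2 \ ,\qquad \alpha_3=\ell-\alpha_1-\alpha_2
$$
have square $-2$, and are orthogonal to each other and to $h$ and $P$.

Pull them back to $Z$. Being orthogonal to $h$, they come from $H_2(Z^\circ)=\pi_2(Z^\circ)$. Classes in $H_2(V^\circ)=\pi_2(V^\circ)$ are detected by the exceptional divisors of $V\to\Pi$. These restrict on $Z$ to combinations of $P$, of $\Gamma=6h-2P$, and of exceptional curves of $Z\to Z_0$. So they vanish on the $\alpha_i$.
\end{proof}

The next lemma is an ambient version of Wall's construction of $h$-cobordisms~\cite{W64}.

\begin{lem}\label{l:conc}
There are a closed ball $\BB\subset\C^4$ and an embedded $h$-cobordism $\cZ\subset V\times I$ from $Z\times0$ to $Z\times1$ whose induced isometry sends $\ell$ to $-\ell$. It agrees with $Z\times I$ outside the part over $\BB$, and that part is an $h$-cobordism relative to the boundary.
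\end{lem}

\begin{proof}
The product of the reflections in the three classes of Lemma~\ref{l:roots} sends $\ell$ to $-\ell$. It therefore suffices to realize the reflection in one such class $\alpha$.

Deform $Z\times I$ inside a small ball of $V^\circ\times I$ so that the height function acquires a cancelling pair of critical points of indices $2$ and $3$. The level between them is an embedded $Z'=Z\#(S^2\times S^2)$. Let $y$ be the belt sphere of the $2$-handle and $x$ the attaching sphere of the $3$-handle. Represent $\alpha$ by an immersed sphere in $Z^\circ$ whose double points add up to zero, and tube it to $x$. Then remove the double points by tubing into parallel copies of $y$, following Norman~\cite{No}. This gives an embedded sphere $\Theta\subset Z'$ of class $\alpha+x$ and square $-2$.

The sphere $\Theta$ is null-homotopic in the $8$-manifold $V^\circ$. By general position it bounds an embedded $3$-disk which meets $Z'$ only along $\Theta$, and normally there. The normal bundle of this disk is trivial of rank $5$, and $Z'$ determines a map from $\Theta$ to the Grassmannian of oriented $2$-planes in $\R^5$. The homotopy class of this map is determined by the Euler number, since the Stiefel manifold of $2$-frames is $2$-connected. So near the disk the pair $(V,Z')$ is diffeomorphic to
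$$
\big(\C^4,\ \{z_1^2+z_2^2+z_3^2=\epsilon,\ z_4=0\}\big)
$$
near the real ball bounded by the vanishing cycle. Shrink $\epsilon$, let it circle the origin, and expand it again. After cutting off, this is an isotopy of $Z'$ in $V$, supported near the disk, which returns $Z'$ to itself by the Picard--Lefschetz monodromy. The monodromy acts on homology as the reflection in $\alpha+x$.

Insert the track of this isotopy between the two critical points. The reflection fixes $x$, so the two handles still cancel algebraically. Modulo $x$, it acts on $H_2(Z)$ as the reflection in $\alpha$. Finally, for large $\BB$ the whole construction takes place over the interior of $\BB$, and the part of $Z$ over $\BB$ is a simply connected manifold with boundary. So we have an $h$-cobordism there.
\end{proof}

We take $\BB$ so large that $C$ and $C'$ also lie over its interior.

\begin{lem}\label{l:normal}
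The normal bundle $\cN$ of $\cZ$ has a complex structure and a complex line subbundle $\lambda$ which restrict to $\OO(\ell)\subset N$ at the bottom, and to the complex conjugate pair at the top. On the bundle $\Hom(\OO(\ell),\OO)\oplus\OO(\ell)$ over $Z$, the complex structure is homotopic to its conjugate.
\end{lem}

\begin{proof}
Let $e$ be an exceptional curve of $Z\to Z_0$. We claim that two sections of an oriented $S^2$-bundle over $Z$ are homotopic if their vertical Euler classes agree and vanish on $e$. Twice their primary difference is the difference of the Euler classes, so we may assume that they agree outside a $4$-ball near $e$. Over a tubular neighborhood of $e$, trivialize the bundle so that the first section is constant. The second then defines a map $\overline{\C P^2}\to S^4\to S^2$. The generator of $\pi_4(S^2)$ factors through the suspended Hopf map $S^4\to S^3$, whose composition with $\overline{\C P^2}\to S^4$ is null-homotopic by the Puppe sequence. This proves the claim.

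Extend the complex structure and the subbundle from the bottom over $\cZ$. At the top both have first Chern class $-\ell$, as do the conjugate ones. Conjugation preserves the orientation of a bundle of complex rank two. The complex structures on an oriented bundle of real rank four are, up to homotopy, the sections of an $S^2$-bundle, with $c_1$ as vertical Euler class. Since $\ell\cdot e=0$, the claim lets us correct first the complex structure and then the section $\lambda$ of $\PP(\cN)$, in a collar of the top. The last assertion also follows from the claim, because that bundle has $c_1=0$.
\end{proof}

\section{Models with different $\chi_y$-genera}\label{s:global}

In this section $n\geq5$, and we put $r=n-3$.

We shall blow up cobordisms by replacing the disk bundle of a complex normal bundle by its blow-up. On the ends this agrees with the algebraic operation. Indeed, our centers are given by data on a smooth subvariety and its projectivized normal bundle, so the blow-ups can be performed on the whole deformation to the normal cone. Ehresmann's theorem then identifies the two constructions, by a diffeomorphism which is the identity on any one chosen divisor over that subvariety.

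If an $h$-cobordism is blown up fiberwise along an embedded $h$-cobordism with complex normal bundle of rank at least two, the result is an $h$-cobordism. The fundamental group $\pi$ is unchanged, and the Mayer--Vietoris sequence shows that the homology relative to either end, with coefficients in $\Z[\pi]$, still vanishes.

\begin{prop}\label{p:surface}
There are a model $Y_1$ of $Y$, a smooth surface $S\subset Y_1$, and an oriented $h$-cobordism $\cY_1$ from $Y_1$ to itself containing an $h$-cobordism $\cS$ from $S$ to itself, such that:
\begin{enumerate}
\item the normal bundle of $\cS$ has a complex structure which is the holomorphic one at both ends;
\item some ample class $H$ on $S$ extends over $\cS$ with restriction $H$ at both ends;
\item some divisor class $\ell$ on $S$ with $c_1(S)\cdot\ell\neq0$ extends over $\cS$ with restrictions $\ell$ and $-\ell$.
\end{enumerate}
\end{prop}

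\begin{proof}
Choose a model $Y'$ with a surjective morphism to $\Pi$, and a smooth fourfold $Y''\subset Y'$ cut out by very ample divisors. Both are submersive over some small ball in $\Pi$. After composing with an automorphism of $\Pi$, we may assume that they are submersive over a neighborhood of $\BB$. This is an open condition on the automorphism. So by Kleiman's theorem~\cite{Kl} we may also assume that both are transverse to $V\to\Pi$ and to $Z\to\Pi$, and that $Y_0=Y'\times_\Pi V$ is a model of $Y$. It contains the smooth subvarieties
$$
S=Y''\times_\Pi Z\ \subset\ M=Y'\times_\Pi Z \ .
$$
Define $\cS\subset\cM\subset Y_0\times I$ in the same way, with $\cZ$ in place of $Z$. Over $\BB$ they are products of the relative $h$-cobordism of Lemma~\ref{l:conc} with a fiber, and elsewhere they are cylinders. Hence they are $h$-cobordisms.

An ample class of $Y_0$ gives (2), and the pullback of $\ell$ gives (3). Indeed, $S\to Z$ is a non-empty finite unramified covering near the support of $\ell$, so $c_1(S)\cdot\ell>0$ by~\eqref{eq:ell}.

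Let $Y_1$ be the blow-up of $Y_0$ in $M$. Let $\cY_1$ be the blow-up of $Y_0\times I$ in $\cM$, for the complex structure pulled back from Lemma~\ref{l:normal}. Conjugate complex structures have the same complex lines, and hence the same blow-up. So both ends of $\cY_1$ are $Y_1$. The subbundle $\lambda$ lifts $\cS$ to the exceptional divisor, and gives the same algebraic embedding of $S$ at both ends. The normal bundle of this lift is the sum of the pullbacks of $N_{Y''/Y'}$ and of $\Hom(\lambda,\cN/\lambda)\oplus\lambda$. At the top, the second summand carries the conjugate of the holomorphic structure. The last assertion of Lemma~\ref{l:normal} corrects this, and gives (1).
\end{proof}

Let $N_S$ be the normal bundle of $S$ in $Y_1$, of rank $r+1$. Comparing the two ends of $\cS$ shows that
\begin{equation}\label{eq:orth}
\ell\cdot H=\ell\cdot c_1(N_S)=0 \ .
\end{equation}
For large $k$, the bundle $N'=N_S(kH)$ has $r-1$ everywhere independent holomorphic sections, because the degeneracy locus of general sections has codimension three. Use the same sections at both ends. They extend to everywhere independent sections over the $5$-manifold $\cS$, since the real codimension is six.

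Blow up $Y_1$ in $S$, and then successively in the strict transforms of $\PP(\OO)\subset\dots\subset\PP(\OO^{r-1})$ in $\PP(N')$. Call the result $Y_2$, and let $E\subset Y_2$ be the strict transform of $\PP(N')$. It parametrizes sequences of lines $\lambda_j\subset N'/\OO^{r-j}$, for $1\leq j\leq r$, such that $\lambda_{j+1}$ maps into $\lambda_j$. So it is a tower of $r$ bundles with fiber $\PP^1$ over $S$. Put $x_j=c_1(\lambda_j^*)$.

The same blow-ups of $\cY_1$ give an $h$-cobordism $\cY_2$ from $Y_2$ to itself, containing an $h$-cobordism $\cE$ from $E$ to itself. The latter preserves $H$ and the $x_j$, and reverses $\ell$.

Now take finitely many integers $m_i$ and classes $D_i=\sum_jd_{ij}x_j+k_iH$, with all $d_{ij}>0$ and with $k_i$ so large that $D_i\pm m_i\ell$ are very ample on $E$. Choose smooth divisors
$$
W_i^\pm\in|D_i\pm m_i\ell| \ .
$$
Blow up $Y_2$ in $W_1^+$. The strict transform of $E$ is isomorphic to $E$, so we can next blow up $W_2^+$ in it, and so on. Call the result $X^+$, and define $X^-$ in the same way from the $W_i^-$.

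\begin{prop}\label{p:stable}
If $X^+$ and $X^-$ have the same Euler number, then $[X^+]-[X^-]\in\cD(Y)$.
\end{prop}

\begin{proof}
We use Kreck's stable classification~\cite[Theorem~C and Section~4]{Kr} in the following form. Let $\cX$ be an oriented cobordism between closed connected $2n$-manifolds with the same Euler number. Suppose that $\cX$ maps to a space $B$, that its stable tangent bundle is pulled back from an oriented stable bundle on $B$, and that the map is $n$-connected on both ends. Then the ends become diffeomorphic after connected sum with the same number of copies of $S^n\times S^n$. (The normal $(n-1)$-type of~\cite{Kr} is a Moore--Postnikov stage of $B\to BO$.) If this applies to $X^\pm$, then performing the modification of Lemma~\ref{l:summand} at sufficiently many points of both gives diffeomorphic models with the same difference.

We construct $\cX\to B$ by induction on the number of blow-ups, with the following additional property. The cobordism $\cX$ contains $\cE$, with normal line bundle $\nu$, we have $B=B^\circ\cup_{S(\nu)}D(\nu)$, and the map is the identity on the disk bundle $D(\nu)$ and sends its complement to $B^\circ$. At the start we take $B=\cX=\cY_2$.

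For the inductive step, let $\cL$ be the line bundle on $\cE$ which restricts to $\OO(W_i^+)$ and $\OO(W_i^-)$ at the ends. Extend the equations of these divisors to a section $s$ of $\cL$ transverse to zero. Put $\cP=\PP(\nu\oplus\cL)$ and
$$
\cU=\{(\tau,l)\in D(\nu)\times_{\cE}\cP\ \mid\ (\tau,s)\in l\} \ .
$$
The projection $\cU\to D(\nu)$ is a diffeomorphism over $S(\nu)$. Replacing $D(\nu)$ by $\cU$ gives a cobordism $\widetilde\cX$ between the two blow-ups. It maps to
$$
\widetilde B=B^\circ\cup_{S(\nu)}\big(D(\nu)\times_{\cE}\cP\big) \ .
$$
The manifold $\cU$ is the transverse zero set of a section of the line bundle $(\nu\oplus\cL)/l$. So its stable tangent bundle extends over $D(\nu)\times_{\cE}\cP$. Gluing this extension along $S(\nu)$ to the given bundle on $B^\circ$ yields the required bundle on $\widetilde B$.

Let $X$ be one end of $\cX$, with center $W$ and blow-up $\widetilde X$. Up to homotopy, $B$ is obtained from $\widetilde B$ by collapsing $\cP\to\cE$, and $X$ from $\widetilde X$ by collapsing $\cP|_W\to W$. So all four spaces have the same fundamental group $\pi$. With coefficients in $\Z[\pi]$, the Mayer--Vietoris sequence and the homology of a $\PP^1$-bundle give an exact sequence
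$$
H_{q-2}(\cE,W)\longrightarrow H_q(\widetilde B,\widetilde X)\longrightarrow H_q(B,X) \ .
$$
The pair $(\cE,W)\simeq(E,W)$ is $(n-2)$-connected by the Lefschetz theorem. Both outer groups therefore vanish for $q\leq n$, and $\widetilde X\to\widetilde B$ is $n$-connected.

Finally, contracting the factor $D(\nu)$ replaces $\widetilde B$ by the double mapping cylinder of $B^\circ\leftarrow S(\nu)\to\cP$. The projection $\cU\to\cP$ is a diffeomorphism over a small tubular neighborhood of the section $\PP(\cL)$. This neighborhood misses the image of $S(\nu)$, and the preimage of the section is the strict transform of $\cE$. This restores the additional property and completes the induction.
\end{proof}

It remains to compute. Write $\chi=\sum_p(-1)^p\chi_pt^p$ for the $\chi_y$-genus at $y=-t$. Its values at $t=0$, $1$ and $-1$ are the Todd genus, the Euler number and the signature. It maps $\Omega_n$ to the space $\Pal_n$ of polynomials $p\in\Q[t]$ with $t^np(1/t)=p(t)$.

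\begin{prop}\label{p:chi}
Every element of $\Pal_n$ vanishing at $0$, $1$ and $-1$ lies in $\chi(\cD(Y))$.
\end{prop}

\begin{proof}
The genus $\chi$ belongs to the power series $Q(x)=x/R(x)$, where
$$
R(x)=\frac{1-e^{-(1-t)x}}{1-te^{-(1-t)x}} \ ;
$$
see~\cite{TMAG}. The odd part of $Q$ is $(1+t)x/2$. A smooth divisor of class $D$ in $E$ has genus $\int_EQ(TE)R(D)$, and blowing up a center $W$ of codimension two adds $t\chi(W)$. Since $\ell^3=0$, we get
$$
\chi(X^+)-\chi(X^-)=2t\sum_im_i\int_E\ell\,Q(TE)R'(D_i) \ .
$$
Let $\Phi$ be a fiber of $E\to S$, and put $p(D)=\int_\Phi Q(T\Phi)R'(D)$. The integral of $Q(T_{E/S})R'(D_i)$ along the fibers is a polynomial in $H$ and the Chern classes of $N_S$, with constant term $p(D_i)$. By~\eqref{eq:orth} only this term contributes, so
\begin{equation}\label{eq:diff}
\chi(X^+)-\chi(X^-)=(c_1(S)\cdot\ell)\ t(1+t)\sum_im_i\,p(D_i) \ .
\end{equation}

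We claim that the span of the $p(D)$, for $D=\sum d_jx_j$ with all $d_j>0$, contains $\Pal_r$. As $p(D)$ is polynomial in the $d_j$, the span does not change if we allow arbitrary $d_j$. Write $R'(x)=\sum_j\rho_j(t)x^j$, where $\rho_j\in\Pal_j$. The class $x_j$ comes from the $j$-th stage of the tower $\Phi$, on which $x_j^j=1$. Integration over each later stage gives a factor $1+t$. Hence the coefficient of $d^j$ in $p(dx_j)$ is $\rho_j(t)(1+t)^{r-j}$, and $p(0)$ is the same expression for $j=0$. At $t=-1$ we have $R(x)=\tanh x$, so $\rho_j(-1)\neq0$ for even $j$. The $[r/2]+1$ polynomials belonging to even $j$ thus have distinct orders of vanishing at $-1$. They form a basis of $\Pal_r$, which proves the claim.

A polynomial as in the proposition has the form $t(1+t)q(t)$, with $q\in\Pal_r$ and $q(1)=0$. By the claim, a non-zero multiple of it occurs as~\eqref{eq:diff}. For this choice $X^+$ and $X^-$ have the same Euler number, and Proposition~\ref{p:stable} applies.
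\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $z\in\cK_n$. Then $\chi(z)\in\Pal_n$ vanishes at $0$, $1$ and $-1$. For $n\leq4$ this forces $\chi(z)=0$, and for $n\geq5$ we have Proposition~\ref{p:chi}. In either case $\chi(z)=\chi(z')$ for some $z'\in\cD(Y)$. The difference $z-z'$ lies in $\cJ_n$, and hence in $\cD(Y)$ by Proposition~\ref{p:local}. Thus $\cD(Y)=\cK_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
Let $f$ be an invariant polynomial, regarded as a function on the affine hyperplane $\{\Td=\Td(Y)\}$ in $\Omega_n$. If $X$ and $X'$ are diffeomorphic models, they remain so after the same local modifications are performed at finitely many points of each. By Lemma~\ref{l:span}, the classes obtained from $X$ in this way are Zariski dense in the hyperplane. So $f$ is invariant under translation by $[X']-[X]$. Being a polynomial, it is then invariant under all of $\cD(Y)=\cK_n$, and so it is a polynomial in the Euler and Pontryagin numbers on the hyperplane. The converse is clear.
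\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Hodge}]
For $n\geq5$, apply Proposition~\ref{p:chi} to $t(1-t)^2(1+t)^{n-4}$. It follows that some pair of diffeomorphic models has different values of $\chi_1$. For $n\leq4$, all Hodge numbers are determined by the Betti numbers, the signature and the birational invariants $h^{p,0}$.
\end{proof}

Our arguments work with rational coefficients. They do not determine which congruences hold between the Chern numbers of diffeomorphic models of $Y$, or whether these congruences depend on $Y$.

\end{document}
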